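\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\lcb}{\mathrm{lcb}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\qmin}{q_{\min}}

\title{Pricing with Reviews:\\A Short Proof of the Regret Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buyers who are unsure what a product is worth to them consult reviews, and only those who buy leave new ones. Guo, Haghtalab, Kandasamy, and Vitercik studied how to set prices in such a market. With $d$ buyer types and $T$ rounds, their algorithm has regret $\tilde O(T^{2/3}d^{1/3})$, and regret $\tilde O(\sqrt{T/\qmin})$ when the smallest type probability $\qmin$ is large enough.

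We give a short proof of their main theorem, for the same algorithm and for every value of its parameter. The proof needs no decomposition of the cumulative regret, no lower bound on the number of reviews, and no separate treatment of the two regimes. One exponential moment controls the buyers' uncertainty, and one inequality per round then gives a slightly stronger theorem with explicit constants. We also derive their matching lower bounds from Markov's inequality.
\end{abstract}

\section{Introduction}

A shopper who cannot try a product before paying for it relies on reviews, above all on reviews by people like her. A price therefore does two jobs. It brings in today's revenue, and it decides who writes the reviews that tomorrow's shoppers will read.

\citet{GHKV} capture this in an online learning model. Buyers of $d$ types arrive at random over $T$ rounds. The seller knows what the item is worth to each type, but not how common each type is. A buyer is guaranteed to purchase only when the price is at most a lower confidence bound computed from the reviews of her own type. Their main theorem bounds the regret of a two-phase pricing algorithm, and their lower bound shows that the resulting rates are optimal up to logarithmic factors.

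\subsection{Our contributions}

We reprove the main theorem from the Hoeffding and Chernoff inequalities alone. The original proof splits the regret into five random sums, bounds them through four claims and seven lemmas, and treats small and large $\qmin$ separately. Ours consists of two lemmas of a few lines each and a single union bound. The algorithm is unchanged.

\paragraph{Key technical challenges.}
Two things have to be controlled. First, the data depend on past prices, since a buyer who declines leaves no trace. Second, the price must satisfy the least confident of the targeted types, and a type's confidence depends both on how many reviews it has and on what they say.

\paragraph{Regret upper bound and proof overview.}
We deal with the first difficulty once, before any probability enters: every statistic the algorithm uses equals the one it would have computed had all buyers left reviews (Lemma~\ref{lem:complete}).

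The second difficulty is where the main saving lies. Given that a type has arrived $N$ times, the chance that its confidence bound falls more than $w$ below its value is at most $(T/\eta)e^{-Nw^2}$, where $\eta$ is the buyers' confidence parameter. This holds for \emph{every} $N$, including $N=0$, so we never need to show that $N$ is large. We simply average over the binomial variable $N$ (Lemma~\ref{lem:tail}). This one calculation replaces the original's two lemmas on review counts, its lemma on review averages, and the two-case argument that combines them.

Finally, we bound the revenue of a round from below by the price times the probability of the targeted types. This quantity is determined before the buyer arrives, and we compare it directly with the benchmark. The two regimes differ only in the value of $\max\{\lambda,\qmin\}$, where $\lambda$ is the algorithm's parameter.

\paragraph{Regret lower bound and proof overview.}
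The original argument needs all rare types to be short of reviews at once, and it sorts the rounds into three classes. We observe that the loss in a round is at least proportional to the \emph{number} of rare types that are short of reviews. Markov's inequality and linearity of expectation then suffice.

\subsection{Related work}

\paragraph{Learning to price when buyers learn from reviews.}
The model, the algorithm, and the theorems reproved here are due to \citet{GHKV}, and we know of no other proof of these theorems. Our comparisons and theorem numbers refer to their arXiv version. Lemma~\ref{lem:complete} collects observations that they make inside several of their lemmas, and our hard instance is theirs with the review noise removed. None of their results is assumed. Other models of pricing with reviews appear in \citet{Ifrach} and \citet{Shin}. More recently, \citet{Du} study a single returning buyer who learns from private experience.

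\paragraph{Learning to price when buyers know their values.}
\citet{KL} analyze posted pricing when only purchase decisions are observed. \citet{ZC} give an elimination algorithm for one-sided feedback, where a low price also reveals the revenue of every higher price. The second phase of the algorithm below is closely related to theirs.

\paragraph{Proof techniques.}
Step~2 of our upper bound is the usual analysis of successive elimination \citep{EMM,ZC}, carried out on one ``clean event'' in the manner of \citet{Slivkins}. Drawing all the data in advance and averaging an exponential bound over a random sample size are also standard devices. Our contribution is to show that they make most of the original argument unnecessary.

\section{Notation and online learning setup}

Fix a horizon $T\ge2$. Type $i\in[d]$ has probability $q_i$ under a distribution $\cP$. We write $q(S)=\sum_{i\in S}q_i$ and $\qmin=\min_i q_i$. The \emph{ex-post} values of type $i$ follow a distribution $\cD_i$ on $[0,1]$, whose mean $\theta_i$ is the type's \emph{ex-ante} value. The seller knows $\theta_1\le\dots\le\theta_d$, but neither $\cP$ nor the $\cD_i$.

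Let $(i_1,v_1),\dots,(i_T,v_T)$ be independent pairs with $i_t\sim\cP$ and $v_t\sim\cD_{i_t}$. Round $t$ runs as follows.
\begin{enumerate}
\item The seller posts a price $p_t\in[0,1]$ based on the earlier rounds.
\item A buyer of type $i_t$ arrives and either buys ($b_t=1$) or declines ($b_t=0$).
\item If she buys, she pays $p_t$ and publishes the review $(i_t,v_t)$. Otherwise the pair stays hidden.
\end{enumerate}
The multiset of type-$i$ reviews available on round $t$ is $\Phi_{it}=\{v_s: s<t,\ i_s=i,\ b_s=1\}$.

\subsection{Buyers' purchasing model}

The buyer on round $t$ forms a threshold $\tau_t$ from her type and the published reviews, and she buys exactly when $p_t\le\tau_t$. Fix $\eta\in(0,1]$. For a finite multiset $\Phi$ of values, let
\[
\lcb_t(\Phi)=\max\Bigg\{0,\ \frac1{|\Phi|}\sum_{v\in\Phi}v-\sqrt{\frac{\ln(t/\eta)}{2|\Phi|}}\Bigg\},
\qquad \lcb_t(\emptyset)=0 .
\]

\begin{definition}[\citealp{GHKV}]
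The buyers are \emph{$\eta$-pessimistic} if $\tau_t\ge\lcb_t(\Phi_{i_t,t})$ on every round $t$.
\end{definition}

The seller works with $\LB_{it}=\lcb_T(\Phi_{it})$. Since $\lcb_T\le\lcb_t$, a buyer of type $i$ accepts every price $p_t\le\LB_{it}$.

\subsection{Regret}

For $Q\subseteq[d]$, let $\rev(p,Q)=p\cdot q(\{i\in Q:\theta_i\ge p\})$. This is the expected revenue that price $p$ would collect from the types in $Q$ if buyers knew their \emph{ex-ante} values. Let $p^*$ maximize $\rev(p,[d])$, and let $\OPT=\rev(p^*,[d])$. The expected regret is
\[
\E[R_T]=\sum_{t=1}^T\big(\OPT-\E[p_tb_t]\big).
\]
Each summand is at most $1$.

\section{Online pricing algorithm}

Algorithm~\ref{alg:main} restates the algorithm of \citet{GHKV}, with the length of the first phase rounded to an integer. The first phase gives the item away in order to find the set $Q$ of common types. The second phase sets a price that every type in an active set $S_t\subseteq Q$ accepts, and it drops the lowest active types once their values prove to be poor prices. If $Q$ is empty, the remaining prices may be arbitrary.

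\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$T$, $\eta$, the values $\theta_1\le\dots\le\theta_d$, and a parameter $\lambda\in(0,1]$}
Post the price $0$ for the first $t_\lambda=\lfloor 32\ln(dT^2)/\lambda+1\rfloor$ rounds\;
Let $Q$ be the set of types seen at least $3\lambda t_\lambda/4$ times, and let $S_{t_\lambda+1}=Q$\;
\For{$t=t_\lambda+1,\dots,T$}{
Post $p_t=\min_{i\in S_t}\min\{\theta_i,\LB_{it}\}$\;
For $i\in S_t$, let $\displaystyle\overline\mu_{it}=\frac{\theta_i}{t-t_\lambda}\sum_{s=t_\lambda+1}^t\Ind(b_s=1,\ i_s\in Q,\ \theta_{i_s}\ge\theta_i)$\;
Let $\rho_t=\sqrt{\ln(dT^2)/(2(t-t_\lambda))}$\;
Say that $i\in S_t$ \emph{passes} if $\overline\mu_{it}+\rho_t\ge\overline\mu_{kt}-\rho_t$ for all $k\in S_t$\;
Let $i_0$ be the smallest type that passes, and let $S_{t+1}=\{i\in S_t:i\ge i_0\}$\;
}
\caption{The pricing algorithm of \citet{GHKV}}
\label{alg:main}
\end{algorithm}

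A type with the largest estimate always passes, so $S_t$ is nonempty whenever $Q$ is. Write $j_t=\min S_t$. Types of equal value have equal estimates, so they stay or leave together. Hence
\begin{equation}\label{eq:cutoff}
S_t=\{i\in Q:\theta_i\ge\theta_{j_t}\},
\qquad\text{and so}\qquad
\theta_{j_t}\,q(S_t)=\rev(\theta_{j_t},Q).
\end{equation}

\section{Regret upper bounds}

We use the abbreviations
\[
L=\ln\frac{dT^3}{\eta},\qquad \kappa=\max\{\lambda,\qmin\},\qquad m_\lambda=\sum_{i\,:\,q_i<\lambda}q_i .
\]

\begin{theorem}\label{thm:upper}
For $\eta$-pessimistic buyers and every $\lambda\in(0,1]$, Algorithm~\ref{alg:main} satisfies
\begin{equation}\label{eq:main}
\E[R_T]\le t_\lambda+Tm_\lambda+10\sqrt{TL/\kappa}+5 .
\end{equation}
In particular,
\[
\E[R_T]=
\begin{cases}
O\Big(\frac{\ln(dT)}{\lambda}+Td\lambda+\sqrt{\frac T\lambda\ln\frac{dT}{\eta}}\Big)&\text{if }\qmin\le2\lambda,\\[8pt]
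O\Big(\frac{\ln(dT)}{\lambda}+\sqrt{\frac T{\qmin}\ln\frac{dT}{\eta}}\Big)&\text{if }\qmin>2\lambda .
\end{cases}
\]
\end{theorem}

The two cases follow from~\eqref{eq:main} because $L\le3\ln(dT/\eta)$, $m_\lambda\le d\lambda$, and $m_\lambda=0$ when $\qmin\ge\lambda$. They are Theorem~4.1 of \citet{GHKV}, whose additional term $\sqrt{T\ln(dT)}$ is dominated by the last term in each case.

Their choice $\lambda=d^{-2/3}T^{-1/3}$ gives the rates in the abstract.\footnote{With this choice, the last term of the first case is $T^{2/3}d^{1/3}\sqrt{\ln(dT/\eta)}$. Their Corollary~4.2 prints $T^{1/3}$ in place of $T^{2/3}$ in this term, which appears to be a misprint.} A slightly larger $\lambda$ gives a cleaner bound.

\begin{corollary}\label{cor:upper}
If $T\ge dL$ and $\lambda=(L/(d^2T))^{1/3}$, then
\[
\E[R_T]=O\Big(\min\Big\{T^{2/3}(dL)^{1/3},\ \sqrt{TL/\qmin}\Big\}\Big).
\]
\end{corollary}

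\begin{proof}
We have $Td\lambda=\sqrt{TL/\lambda}=T^{2/3}(dL)^{1/3}$, so the minimum equals $\sqrt{TL/\kappa}$. It is at least $Tm_\lambda$, since $m_\lambda=0$ unless $\kappa=\lambda$. Finally, $T\ge dL$ gives $\kappa\le1/d$ and $L/\lambda\le\sqrt{dLT}$, so $t_\lambda=O(\sqrt{TL/\kappa})$.
\end{proof}

\subsection{Proof of the regret upper bound (Theorem~\ref{thm:upper})}

We use two textbook inequalities.
\begin{itemize}
\item \emph{Hoeffding's inequality} \citep{Hoeffding}. For $x\ge0$, the average of $n$ independent $[0,1]$-valued variables exceeds its mean by more than $x$ with probability at most $e^{-2nx^2}$. The same holds for the lower tail.
\item \emph{The Chernoff bounds} \citep[Theorems~4.4 and~4.5]{MU}. If $X$ is binomial with mean $\mu$ and $0<\epsilon<1$, then $\Pr[X\le(1-\epsilon)\mu]\le e^{-\epsilon^2\mu/2}$ and $\Pr[X\ge(1+\epsilon)\mu]\le e^{-\epsilon^2\mu/3}$.
\end{itemize}
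For $i\in[d]$ and $t>t_\lambda$, define the statistics that the seller would have if every buyer left a review:
\[
\LB^\circ_{it}=\lcb_T(\{v_s:s<t,\ i_s=i\}),
\qquad
\mu^\circ_{it}=\frac{\theta_i}{t-t_\lambda}\sum_{s=t_\lambda+1}^t\Ind(i_s\in Q,\ \theta_{i_s}\ge\theta_i).
\]

\begin{lemma}\label{lem:complete}
Let $t>t_\lambda$. If $s\le t$ and $i_s\in S_t$, then $b_s=1$. Consequently, $\LB_{it}=\LB^\circ_{it}$ and $\overline\mu_{it}=\mu^\circ_{it}$ for all $i\in S_t$.
\end{lemma}

\begin{proof}
If $s\le t_\lambda$, then $p_s=0$. Otherwise $i_s\in S_t\subseteq S_s$, so $p_s\le\LB_{i_s,s}$. Either way the buyer buys. For $i\in S_t$, every buyer counted in $\LB^\circ_{it}$ or $\mu^\circ_{it}$ has her type in $S_t$ by~\eqref{eq:cutoff}, so the seller counts her too.
\end{proof}

\begin{lemma}\label{lem:tail}
For all $i\in[d]$, $t>t_\lambda$, and $w>0$,
\[
\Pr\big[\LB^\circ_{it}<\theta_i-w\big]\le\frac T\eta\,e^{-q_i(t-1)w^2/2}.
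\]
\end{lemma}

\begin{proof}
The event is empty unless $w\le1$. Condition on $i_1,\dots,i_{t-1}$, and let $N$ be the number of these that equal $i$. If $N\ge1$, put $c=\sqrt{\ln(T/\eta)/(2N)}$. The event requires an average of $N$ independent draws from $\cD_i$ to fall below $\theta_i-(w-c)$. Write $x_+=\max\{x,0\}$. By Hoeffding's inequality and $w^2\le2(w-c)_+^2+2c^2$, the conditional probability is at most
\[
e^{-2N(w-c)_+^2}\le e^{2Nc^2-Nw^2}=\frac T\eta\,e^{-Nw^2}.
\]
The last expression is also a valid bound when $N=0$. Since $N$ is binomial and $1-e^{-x}\ge x/2$ on $[0,1]$,
\[
\E\big[e^{-Nw^2}\big]=\big(1-q_i(1-e^{-w^2})\big)^{t-1}\le e^{-q_i(t-1)w^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $t_\lambda<T$ and that some $q_i\ge\lambda$, since otherwise the right side of~\eqref{eq:main} exceeds $T$.

\medskip\noindent\textbf{Step 1: the clean event.}
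Let $w_t=2\sqrt{L/(\kappa(t-1))}$. Let $\cE$ be the event that, for all $i\in[d]$ and $t_\lambda<t\le T$,
\begin{enumerate}
\item[(a)] $i\in Q$ if $q_i\ge\lambda$, and $i\notin Q$ if $q_i\le\lambda/2$;
\item[(b)] $\LB^\circ_{it}\ge\theta_i-w_t$ if $q_i\ge\kappa/2$;
\item[(c)] $|\mu^\circ_{it}-\rev(\theta_i,Q)|\le\rho_t$.
\end{enumerate}
Fix $i$ and $t$, and put $\delta=1/(dT^2)$. By monotonicity in $q_i$, it suffices to check (a) at $q_i=\lambda$ and $q_i=\lambda/2$. There the Chernoff bounds with $\epsilon=1/4$ and $\epsilon=1/2$ show that it fails with probability at most $e^{-\lambda t_\lambda/32}\le\delta$. By Lemma~\ref{lem:tail}, (b) fails with probability at most $(T/\eta)e^{-L}=\delta$. Given the first phase, $\mu^\circ_{it}$ is an average of $t-t_\lambda$ independent $[0,1]$-valued variables with mean $\rev(\theta_i,Q)$, so (c) fails with probability at most $2\delta$. Hence $\Pr[\cE^c]\le4dT\delta=4/T$.

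\medskip\noindent\textbf{Step 2: one round.}
Suppose that $\cE$ holds, and let $t\ge t_\lambda+2$. By Lemma~\ref{lem:complete}, (b) and (c) apply to the algorithm's own statistics for all active types. By (a), $Q$ is nonempty and $q_i\ge\kappa/2$ for all $i\in Q$. So (b) gives $p_t\ge\theta_{j_t}-w_t$.

Let $k\in Q$ maximize $\rev(\theta_k,Q)$. By (c), $k$ passes whenever it is active, so it is never dropped. Since $j_t$ passed on round $t-1$, we have $\overline\mu_{j_t,t-1}\ge\overline\mu_{k,t-1}-2\rho_{t-1}$. Therefore
\begin{align*}
p_t\,q(S_t)&\ge\rev(\theta_{j_t},Q)-w_t&&\text{by \eqref{eq:cutoff}}\\
&\ge\rev(\theta_k,Q)-4\rho_{t-1}-w_t&&\text{by (c), applied to $j_t$ and $k$}\\
&\ge\rev(p^*,Q)-4\rho_{t-1}-w_t&&\text{by the choice of $k$}\\
&\ge\OPT-m_\lambda-4\rho_{t-1}-w_t&&\text{by (a).}
\end{align*}
The third line uses that $\rev(\cdot,Q)$ is maximized at the value of some type in $Q$: raising a price to the next such value loses no buyer in $Q$, and above the last one the revenue is zero.

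\medskip\noindent\textbf{Step 3: summing over rounds.}
The type $i_t$ is independent of $(p_t,S_t)$, so Lemma~\ref{lem:complete} gives
\[
\E[p_tb_t]\ge\E[p_t\,\Ind(i_t\in S_t)]=\E[p_t\,q(S_t)].
\]
By Steps 1 and 2, each round $t\ge t_\lambda+2$ thus contributes at most $m_\lambda+4\rho_{t-1}+w_t+4/T$ to the expected regret. Each earlier round contributes at most $1$. Using $\sum_{s\le T}s^{-1/2}\le2\sqrt T$, we obtain
\[
\E[R_T]\le t_\lambda+1+Tm_\lambda+4\sqrt{2T\ln(dT^2)}+4\sqrt{TL/\kappa}+4 .
\]
This implies~\eqref{eq:main}, because $\ln(dT^2)\le L/\kappa$ and $4\sqrt2+4<10$.
\end{proof}

\section{Regret lower bounds}

In this section, $d\ge2$, $\eta<1$, and $\ell=\ln(1/\eta)$. Let $q^0=T^{-1/3}(d-1)^{-2/3}\ell^{1/3}$.

\begin{theorem}\label{thm:lower}
Suppose that $T\ge4d\ell$, so that $q^0\le1/d$. For every $q\in[q^0,1/d]$, there is an instance with $\eta$-pessimistic buyers and $\qmin=q$ on which every algorithm, even one that knows $\cP$, has
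\[
\E[R_T]\ge\frac14\sqrt{\frac{T\ell}{\qmin}} .
\]
For $q=q^0$, the right side equals $\frac14T^{2/3}(d-1)^{1/3}\ell^{1/3}$.
\end{theorem}

These are the two bounds in Theorem~5.1 of \citet{GHKV}, with the same constant and without the term $-2\sqrt T$. For $\eta\le1/2$, their hypothesis $T=\Omega(d\ell^2(\ln d)^{3/2})$ implies ours, up to the constant. Some hypothesis of the form $T=\Omega(d\ell)$ is necessary, since regret never exceeds $T$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{Construction.}
Let every \emph{ex-post} value equal $1$, so that $\OPT=1$. Give each type $i<d$ probability $q$, and give type $d$ the remaining probability, which is at least $q$. A buyer who sees $N$ reviews of her type uses the threshold $\max\{0,1-\sqrt{\ell/(2N)}\}$, or $0$ if $N=0$. Such buyers are $\eta$-pessimistic.

\medskip\noindent\textbf{Regret in one round.}
Put $c=\sqrt{\ell/(4qT)}$. The condition $q\ge q^0$ gives $c\le(d-1)q<1$. Let $K_t$ be the number of types $i<d$ that have at most $2qT$ reviews at the start of round $t$. Each of these types has threshold at most $1-c$.

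Condition on the past and on $p_t$. If $p_t\le1-c$, the round's expected regret is at least $c$. If $p_t>1-c$, those $K_t$ types decline, and it is at least $qK_t$. In both cases it is at least $cK_t/(d-1)$.

\medskip\noindent\textbf{Cumulative regret.}
A type $i<d$ arrives $qT$ times in expectation. By Markov's inequality, it has more than $2qT$ reviews with probability at most $1/2$. Thus $\E[K_t]\ge(d-1)/2$, and $\E[R_T]\ge cT/2=\frac14\sqrt{T\ell/q}$.
\end{proof}

\section{Conclusion}

The regret bound of \citet{GHKV} rests on two facts. The algorithm never misses data that it uses, and the discount needed to keep a type of probability $q$ buying on round $t$ has a sub-Gaussian tail at scale $1/\sqrt{qt}$, up to a logarithmic factor. Given these, a standard elimination argument proves both regimes of the theorem at once.

\paragraph{Future directions.}
When $\eta\le1/(dT)$ we have $L\le4\ell$, so Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower} agree up to an absolute constant. For constant $\eta$ they differ by a power of $\ln(dT)$. Part of this gap arises because the buyers in the lower bound omit the $\ln t$ term that $\eta$-pessimism allows them. It would be interesting to find the exact logarithmic factor in that range.

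\end{document}
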